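\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{oproblem}[theorem]{Open Problem}

\newcommand{\LD}{\gamma^{LD}}
\newcommand{\calK}{\mathcal{K}}

\title{A short proof of the $n/2$-bound for locating-dominating sets\\ in subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chakraborty, Hakanen and Lehtil\"a proved that a connected subcubic graph of order $n$ with no open twins of degree $1$ or $2$ has a locating-dominating set of size at most $n/2$, unless it is $K_1$, $K_3$, $K_4$ or $K_{3,3}$. We give a short, self-contained proof of this theorem. The proof shows more: with one further exception on eight vertices, the vertex set of such a graph can be partitioned into two locating-dominating sets.
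\end{abstract}

\section{Introduction}

This article gives a new proof of the $n/2$-bound for locating-dominating sets in subcubic graphs, in the form of~\cite{CHL} that permits closed twins and open twins of degree~$3$.

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex $v$, and $N[X]$ for the union of the sets $N[v]$ with $v\in X$. A set $S\subseteq V(G)$ is \emph{locating-dominating}, or an \emph{LD-set}, if the sets $N(v)\cap S$ with $v\notin S$ are non-empty and pairwise distinct. The minimum size of an LD-set is the \emph{location-domination number} $\LD(G)$. These notions go back to Rall and Slater~\cite{RS,Slater}.

Distinct vertices $u$ and $v$ are \emph{open twins} if $N(u)=N(v)$, and \emph{closed twins} if $N[u]=N[v]$. A graph with neither kind of twins is \emph{twin-free}, and a graph of maximum degree at most $3$ is \emph{subcubic}. A \emph{leaf} is a vertex of degree $1$, and its neighbour is a \emph{support vertex}. The following conjecture is Foucaud and Henning's version of a conjecture of Garijo, Gonz\'alez and M\'arquez.

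\begin{conjecture}[\cite{FH,GGM}]\label{conj}
If $G$ is a twin-free graph on $n$ vertices, none of them isolated, then $\LD(G)\le \frac n2$.
\end{conjecture}

The best general bound we know of is $\lceil 5n/8\rceil$, due to Bousquet et al.~\cite{BCFJM}. Garijo et al.~\cite{GGM} settled the conjecture for graphs without $4$-cycles, and Foucaud and Henning~\cite{FH} settled it for cubic graphs using the Tutte--Berge formula. Chakraborty, Hakanen and Lehtil\"a~\cite{CHL} then proved it for subcubic graphs and determined which kinds of twins can be allowed. Their proof starts from the theorem of Garijo et al.\ and analyses minimal counterexamples through a long sequence of nested cases. We are not aware of another proof.

An \emph{LD-partition} of $G$ is a partition of $V(G)$ into two LD-sets. Its smaller part has at most $n/2$ vertices, so a positive answer to the next problem would imply Conjecture~\ref{conj}.

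\begin{problem}[see \cite{FMPP}]\label{prob}
Does every twin-free graph without isolated vertices have an LD-partition?
\end{problem}

The answer is known to be positive for bipartite graphs~\cite{GGM}, and for distance-hereditary, maximal outerplanar, split and co-bipartite graphs~\cite{FMPP}. A version without the domination requirement is posed in~\cite{BCFJM}.

\subsection{Our results}

Let $F$ be the eight-vertex graph obtained from $K_{2,3}$ by attaching a leaf to each of its three vertices of degree $2$. In Theorem~\ref{thm:partition} we prove that every connected subcubic graph without open twins of degree $1$ or $2$ has an LD-partition, except for $K_1$, $K_3$, $K_4$, $K_{3,3}$ and $F$. The main theorem of~\cite{CHL} follows at once (Theorem~\ref{thm:main}). We also obtain a positive answer to Problem~\ref{prob} for subcubic graphs, which appears to be new. No external result is used.

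As in~\cite{CHL}, the subgraphs that need attention are $4$-cycles, triangles and copies of $K_{2,3}$. Much of the case analysis there deals with the twins that a deletion creates. We make no attempt to avoid such twins. We delete the whole subgraph, keep one vertex from each twin class of what remains, and partition the resulting graph. The subgraph is then put back together with the discarded vertices, all of which are its neighbours. Working with both parts of the partition makes this step easy, because we may exchange the two parts before extending them.

\subsection{Structure of the paper}

Subsection~\ref{sec:lemmas} introduces the colourings we use and proves two lemmas valid for all degrees. Section~\ref{sec:trianglefree} treats triangle-free subcubic graphs without open twins, and Section~\ref{sec:general} treats the general case. Section~\ref{sec:examples} discusses the exceptional graphs, and Section~\ref{sec:conclusion} concludes.

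\subsection{Lemmas}\label{sec:lemmas}

Suppose that the vertices of a set $W\subseteq V(G)$ are coloured red and blue. The \emph{$I$-set} $I(p)$ of a vertex $p\in W$ consists of the neighbours of $p$ in $W$ whose colour differs from that of $p$. The colouring is \emph{good} if the $I$-sets are non-empty and pairwise distinct. The set $W$ is \emph{good} if it has a good colouring; in particular, the empty set is good. Thus $V(G)$ is good exactly when $G$ has an LD-partition.

We use two facts throughout. First, swapping the colours preserves goodness. Second, if a good colouring of $W$ is extended to more vertices, then the sets $I(p)\cap W$ with $p\in W$ do not change. So the $I$-sets of the vertices of $W$ remain distinct, and each of them meets $W$. It then suffices to check that each \emph{new} vertex has a non-empty $I$-set that no other vertex has.

The first lemma is the familiar device of passing to representatives of neighbourhood classes; compare~\cite{BCFJM,FMPP}.

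\begin{lemma}\label{lem:prune}
Let $G$ be a graph without isolated vertices, and let $X\subseteq V(G)$ be such that no two open twins of $G$ both lie outside $N[X]$. Then there is a set $W\subseteq V(G)\setminus X$ such that $W\cup N[X]=V(G)$ and $G[W]$ has no isolated vertices and no open twins. Moreover, $W$ is non-empty if $G-X$ has an edge.
\end{lemma}

\begin{proof}
The isolated vertices of $G-X$ lie in $N[X]$. Group the other vertices of $G-X$ into classes according to their open neighbourhoods in $G-X$. By hypothesis, each class has at most one vertex outside $N[X]$. Form $W$ by taking one vertex from each class, choosing that vertex whenever it exists. Every open neighbourhood in $G-X$ is a union of classes, so distinct non-empty neighbourhoods have distinct non-empty intersections with $W$.
\end{proof}

The $n/2$-bound implied by the next lemma is due to Garijo et al.~\cite{GGM}. The idea of passing to a sparse spanning subgraph of a graph without $4$-cycles also appears in~\cite{BDLP}.

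\begin{lemma}\label{lem:girth}
If $G$ has no triangles, no $4$-cycles, no isolated vertices and no open twins, then $V(G)$ is good.
\end{lemma}

\begin{proof}
Let $H$ be an edge-minimal spanning subgraph of $G$ without isolated vertices and open twins. We claim that $H$ is bipartite.

Let $pq$ be an edge of a cycle $C$ of $H$. Then $H-pq$ has no isolated vertices, so it has open twins. As there are no $4$-cycles, these twins are leaves. At least one of them is $p$ or $q$, and they are not $p$ and $q$ because there are no triangles. Hence \emph{one end of $pq$ has degree $2$ in $H$, and the other neighbour of that end on $C$ is a support vertex of $H$.} In particular, $C$ contains a support vertex. Support vertices on $C$ have degree at least $3$. So, walking along $C$ from a support vertex, we meet a vertex of degree $2$, then a support vertex, and so on alternately. Thus $C$ is even, which proves the claim.

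Colour $H$ properly. In $G$ we then have $I(p)\supseteq N_H(p)\neq\emptyset$ for all $p$. If $I(p)=I(q)$ with $p\ne q$, then this set is a singleton, since $G$ has no $4$-cycles. But then $N_H(p)=N_H(q)$, contrary to the choice of $H$.
\end{proof}

\section{Triangle-free subcubic graphs}\label{sec:trianglefree}

\begin{proposition}\label{prop:trianglefree}
If $G$ is a triangle-free subcubic graph without isolated vertices and open twins, then $V(G)$ is good.
\end{proposition}

\begin{proof}
We use induction on the order. By Lemma~\ref{lem:girth}, we may assume that $G$ has a $4$-cycle $abcd$, which is necessarily induced. Put $X=\{a,b,c,d\}$. For $t\in X$, let $t'$ be the neighbour of $t$ outside $X$, if there is one. These \emph{outer neighbours} are distinct, as a coincidence would give a triangle or open twins. Since there are no open twins, at least one of $a',c'$ exists, and so does at least one of $b',d'$.

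Take $W$ from Lemma~\ref{lem:prune}, and give it a good colouring by induction. The set $L=V(G)\setminus(W\cup X)$ consists of outer neighbours.

\medskip\noindent
\textbf{Case 1: $L=\emptyset$ and all outer neighbours have the same colour, say blue.}
Colour $a,b$ red and $c,d$ blue. Then $a$ is the only vertex with $d$ in its $I$-set, and $b$ is the only vertex with $c$ in its $I$-set. The sets $I(c)=\{b\}$ and $I(d)=\{a\}$ do not meet $W$, so they are unique as well.

\medskip\noindent
\textbf{Case 2: otherwise.}
Colour $a,c$ red and $b,d$ blue, and give each $t'\in L$ the colour opposite to that of $t$. By swapping the colours on $W$ if necessary, we can ensure that
\begin{equation}\label{eq:square}
\text{one of $a',c'$ is blue and one of $b',d'$ is red.}
\end{equation}
Indeed, if $L\neq\emptyset$, then a vertex of $L$ meets one of the two requirements, and the other is met by a vertex of $L$ or by a suitable swap. If $L=\emptyset$, then one of $a',c'$ differs in colour from one of $b',d'$, since we are not in Case~1.

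Now $I(p)\cap X$ equals $\{b,d\}$ for $p\in\{a,c\}$ and $\{a,c\}$ for $p\in\{b,d\}$. For $p\notin X$, it is either empty or equal to $\{t\}$ with $p=t'$, and it is non-empty for $p\in L$. So the only possible coincidences are $I(a)=I(c)$ and $I(b)=I(d)$. Both are excluded by~\eqref{eq:square}.
\end{proof}

\section{Subcubic graphs with triangles and open twins of degree~3}\label{sec:general}

A \emph{gadget} is a set of vertices inducing $K_3$ or $K_{2,3}$. Its \emph{terminals} are the three vertices that have degree $2$ in this induced subgraph. In a subcubic graph, only the terminals can have neighbours outside the gadget, and each has at most one. The two kinds of gadgets can be handled by the same colouring, shown in Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
r/.style={circle,draw,thick,fill=white,inner sep=2.3pt},
b/.style={circle,draw,thick,fill=black,inner sep=2.3pt},scale=0.9]
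\node[r,label=above:$x$] (x) at (0,1) {};
\node[r,label=below:$y$] (y) at (0,-1) {};
\node[b,label=above:$z$] (z) at (1.4,0) {};
\node[b,label=above:$x'$] (xp) at (-1.3,1) {};
\draw[thick] (xp)--(x)--(y)--(z)--(x);
\draw[thick,dashed] (y)--(-1.1,-1) (z)--(2.4,0);
\begin{scope}[xshift=6.5cm]
\node[r,label=above:$x$] (x2) at (0,1) {};
\node[r,label=below:$y$] (y2) at (0,-1) {};
\node[b,label=left:$v$] (v2) at (0,0) {};
\node[r,label=right:$u$] (u2) at (2.4,0) {};
\node[b,label=above:$z$] (z2) at (1,0) {};
\node[b,label=above:$x'$] (xp2) at (-1.3,1) {};
\draw[thick] (xp2)--(x2)--(v2)--(y2)--(u2)--(x2) (v2)--(z2)--(u2);
\draw[thick,dashed] (y2)--(-1.1,-1) (z2)--(1.7,-1.1);
\end{scope}
\end{tikzpicture}
\caption{The colouring in Lemma~\ref{lem:gadget}. Filled vertices are blue and the others are red. Dashed edges may be absent.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:gadget}
Let $G$ be a subcubic graph with no subgraph $K_4$ or $K_{3,3}$. Let $W$, $K$ and $L$ be pairwise disjoint sets of vertices such that $W$ is good, $K$ is a gadget, and every vertex of $L$ has a neighbour in $K$. If $1\le |L|\le 2$, or if some edge joins $W$ to $K\cup L$, then $W\cup K\cup L$ is good.
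\end{lemma}

\begin{proof}
Fix a good colouring of $W$. For a terminal $t$, let $t'$ be its neighbour in $W\cup L$, if there is one. No vertex outside $K$ is adjacent to all three terminals, as this would give a $K_4$ or a $K_{3,3}$.

The terminals will be named $x,y,z$ in an order chosen below. We colour $x,y$ red and $z$ blue. If $K$ induces $K_{2,3}$, we colour one of its other vertices, $u$, red and the other, $v$, blue. The sets $I(p)\cap K$ for $p\in K$ are then as follows.
\[
\begin{array}{c|ccccc}
p & x & y & z & u & v\\ \hline
K_3 & \{z\} & \{z\} & \{x,y\} & & \\
K_{2,3} & \{v\} & \{v\} & \{u\} & \{z\} & \{x,y\}
\end{array}
\]
The only repetition within a row is that of $x$ and $y$. In both cases below, $x'$ will exist, be blue and be non-adjacent to $y$, so that $I(x)\neq I(y)$.

\medskip\noindent
\textbf{Case 1: $|L|\le2$.}
Choose $x$ and $z$ by the first rule that applies.
\begin{enumerate}
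\item If two terminals have a common neighbour in $W\cup L$, call them $x$ and $z$.
\item If $L\ne\emptyset$, let $x$ be a terminal with a neighbour in $L$ and $z$ a terminal without one.
\item If some terminal has no neighbour in $W$, call it $z$. Let $x$ be a terminal with a neighbour in $W$, which exists by hypothesis.
\item Otherwise, let $x$ and $z$ be terminals whose neighbours in $W$ have the same colour.
\end{enumerate}
Under each rule, $x'$ exists and is not adjacent to $y$, we have $L\subseteq\{x',y'\}$, and those of $x',z'$ that lie in $W$ have the same colour. Swap the colours on $W$, if necessary, to make this colour blue, and colour $L$ blue. Then $x'$ is blue, and so is $z'$ if it exists.

Outside $K$, the set $I(p)\cap K$ is therefore $\{x\}$ for $p=x'$, is $\{y\}$ for $p=y'$ if $y'$ exists and is blue, and is empty otherwise. In particular, it is non-empty for $p\in L$. Neither $\{x\}$ nor $\{y\}$ occurs in the table, so the colouring is good.

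\medskip\noindent
\textbf{Case 2: $|L|=3$.}
Here $L=\{x',y',z'\}$, and no edge joins $W$ to $K$. By hypothesis, we can name the terminals so that $z'$ has a neighbour $w\in W$, and we may assume that $w$ is blue. Colour $x',y'$ blue and $z'$ red. The sets $I(p)\cap K$ for $p=x',y',z'$ are $\{x\},\{y\},\{z\}$, and they are empty for $p\in W$. It only remains to distinguish $z'$ from the vertices of $K$. This is done by $w$, which lies in $I(z')$ and has no neighbour in $K$.
\end{proof}

\begin{theorem}\label{thm:partition}
Let $G$ be a connected subcubic graph without open twins of degree $1$ or $2$. If $G$ is none of $K_1$, $K_3$, $K_4$, $K_{3,3}$ and $F$, then $G$ has an LD-partition.
\end{theorem}

\begin{proof}
Since $K_4$ and $K_{3,3}$ are cubic, $G$ contains neither of them, so Lemma~\ref{lem:gadget} applies to $G$. Let $W$ be a good set and $\calK$ a family of pairwise disjoint gadgets that avoid $W$. A vertex is \emph{loose} if it lies neither in $W$ nor in a member of $\calK$. We call $(W,\calK)$ a \emph{frame} if every loose vertex has a neighbour in a member of $\calK$.

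It suffices to find a frame with $W\neq\emptyset$. Indeed, take such a frame with $W$ as large as possible, and suppose that $W\ne V(G)$. As $G$ is connected, there is an edge leaving $W$. Its other end lies in $K\cup L$ for some $K\in\calK$, where $L$ is the set of loose neighbours of $K$. By Lemma~\ref{lem:gadget}, $(W\cup K\cup L,\calK\setminus\{K\})$ is a frame, a contradiction.

To find a frame, let $\calK$ be a maximal family of pairwise disjoint gadgets, and let $X$ be their union. Then $G-X$ has no triangle. It has no subgraph $K_{2,3}$ either, since such a subgraph would be induced. Open twins of $G$ have degree $3$, so two of them outside $N[X]$ would give a $K_{2,3}$ in $G-X$. Hence Lemma~\ref{lem:prune} applies to $X$, and the set $W$ that it provides is good by Proposition~\ref{prop:trianglefree}. Thus $(W,\calK)$ is a frame, and we are done if $G-X$ has an edge. Two cases remain.

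\medskip\noindent
\textbf{Case 1: $G-X$ has no vertices.}
The hypotheses exclude $K_3$ and $K_{2,3}$, so $\calK$ has at least two members. Some terminal $t$ of a member $K$ therefore has a neighbour in another member. The set $K\setminus\{t\}$ induces an edge or a $4$-cycle, and so is good: use the colours red, blue, or red, red, blue, blue in cyclic order. Hence $(K\setminus\{t\},\calK\setminus\{K\})$ is a frame.

\medskip\noindent
\textbf{Case 2: $G-X$ has vertices but no edges.}
Some $K\in\calK$ has a non-empty set $L$ of neighbours outside $X$. We use Lemma~\ref{lem:gadget} with the empty set as the good set. If $|L|\le2$, it shows that $(K\cup L,\calK\setminus\{K\})$ is a frame. If $|L|=3$ and some $p\in L$ has a neighbour in another member of $\calK$, it shows that $(K\cup (L\setminus\{p\}),\calK\setminus\{K\})$ is a frame. Otherwise, $G$ consists of $K$ with a leaf attached to each terminal. As $G\ne F$, the gadget $K$ is a triangle. Colouring $K$ red and the leaves blue then gives a good colouring of $V(G)$.
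\end{proof}

We can now deduce the theorem of Chakraborty, Hakanen and Lehtil\"a. They state it for graphs other than $K_{3,3}$ with at least seven edges, a condition that excludes $K_1$, $K_3$ and $K_4$.

\begin{theorem}[\cite{CHL}]\label{thm:main}
Let $G$ be a connected subcubic graph of order $n$ without open twins of degree $1$ or $2$. If $G$ is none of $K_1$, $K_3$, $K_4$ and $K_{3,3}$, then
\[
\LD(G)\le\frac n2 .
\]
\end{theorem}

\begin{proof}
If $G\neq F$, take the smaller part of an LD-partition given by Theorem~\ref{thm:partition}. In $F$, the three support vertices and one of the two open twins form an LD-set of size $4=n/2$.
\end{proof}

The graphs $K_3$, $K_4$, $K_{3,3}$ and $F$ all have twins, and a cubic graph has no vertices of degree $1$ or $2$. Applying Theorem~\ref{thm:partition} to each component therefore gives the following.

\begin{corollary}\label{cor}
Every twin-free subcubic graph without isolated vertices has an LD-partition. So does every connected cubic graph other than $K_4$ and $K_{3,3}$.
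\end{corollary}

\section{Examples}\label{sec:examples}

All the exceptions in Theorems~\ref{thm:partition} and~\ref{thm:main} are needed.

\begin{proposition}
The graphs $K_1$, $K_3$, $K_4$ and $K_{3,3}$ have location-domination number greater than half their order. The graph $F$ has no LD-partition.
\end{proposition}

\begin{proof}
An LD-set is non-empty and omits at most one vertex from any set of pairwise twins. So LD-sets of the first four graphs have at least $1$, $2$, $3$ and $4$ vertices, respectively.

Suppose that $V(F)$ has a good colouring. The two open twins have different colours. Both have non-empty $I$-sets, so the three support vertices do not all have the same colour. Hence one support vertex $z$ differs in colour from the other two. Then the leaf at $z$ and one of the twins both have $I$-set $\{z\}$, a contradiction.
\end{proof}

The bound $n/2$ is attained by a path with a leaf attached to each vertex, since an LD-set contains each leaf or its support vertex. Further tight examples are given in~\cite{CHL}, along with infinite families showing that open twins of degree $1$ or $2$ cannot be allowed.

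\section{Conclusion}\label{sec:conclusion}

We have derived the $n/2$-bound for subcubic graphs from the existence of an LD-partition. The degree bound enters the two extension arguments in the same way: a vertex of a $4$-cycle or of a gadget has at most one neighbour outside it, and so can identify that neighbour. This fails for larger degrees, although Lemmas~\ref{lem:prune} and~\ref{lem:girth} still apply. The next case of Problem~\ref{prob} is the following.

\begin{oproblem}
Does every twin-free graph of maximum degree $4$ without isolated vertices have an LD-partition?
\end{oproblem}

\end{document}
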